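\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\def\demo{\noindent{\em Proof. }}
\def\QED{\hfill$\Box$\medskip}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\hht}{height}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fP{{\mathfrak P}}
\def\af{{\mathbb A}}
\def\dd{{\mathbb D}}
\def\jj{{\mathbb J}}
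\def\oo{{\mathcal O}}
\def\za{{\mathbb S}_{A/k}}
\def\Jb{\overline{J}}

\begin{document}

\title{\LARGE\sc Jet Algebras and Rees Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the generically reduced components of the jet
schemes $J_m(X)$ of an arbitrary affine scheme $X=V(I)\subset\af^N$. In
characteristic zero they correspond bijectively to the Rees valuations $v$
of $I$ such that $v(I)$ divides $m+1$. We deduce, in any characteristic and
with no complete intersection hypothesis, that the jet schemes of a variety
are all generically reduced if and only if they are all irreducible. A
complex variety with infinitely many reduced jet schemes has rational
singularities. We also prove that one reduced jet scheme of positive order
forces regularity in codimension one, and that the graded components of a
normal jet algebra are reflexive. For $m=1$ the last result answers a
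question of Simis, Ulrich and Vasconcelos.
\end{abstract}

\section{Introduction}

Let $A$ be a reduced affine algebra over an algebraically closed field $k$
and let $X=\Spec(A)$. The maps from $\Spec k[t]/(t^{m+1})$ to $X$ are
parametrized by the jet scheme $J_m(X)=\Spec(\jj_m)$. The first of the
algebras $\jj_m$ is the Zariski tangent algebra $\za$, that is, the
symmetric algebra of $\Omega_{A/k}$. Over the regular locus $J_m(X)$ is an
affine bundle, whose closure we denote by $\Jb_m(X)$. Over the singular
locus there may be further components, as well as nilpotents.

Our subject is what the reducedness or the normality of $\jj_m$ says about
$A$. For local complete intersections in characteristic zero much is known.
By Musta\c t\u a's theorem \cite{Mu}, conjectured by Eisenbud and Frenkel,
all jet schemes are irreducible exactly when $X$ has rational singularities,
and they are then reduced. By Ein and Musta\c t\u a \cite{EM}, all are
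normal exactly when $X$ has terminal singularities. In both cases the scheme
structure is controlled by counting equations, a method that is not
available for other varieties.

For $m=1$ the general problem was taken up by Simis, Ulrich and Vasconcelos
\cite{SUV}. Under restrictions on the quadratic parts of the equations of
$X$, they showed that a reduced $\za$ is torsionfree and that a normal $\za$
has reflexive graded components. They found that the first implication fails
for the cone over the Veronese surface, and they asked whether the second
holds for all Cohen--Macaulay normal domains. For arbitrary $X$ and $m$,
Ishii \cite{Is1,Is2} proved that smoothness and several other properties
pass from $J_m(X)$ to $X$. We will see that reducedness and normality of
$J_m(X)$ impose on $X$ much more than the same properties.

\medskip

The results are arranged in two sections. The main theorem of
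Section~\ref{rees} relates the jets of $X=V(I)\subset \af^N$ to the blowup
of $I$. It identifies the generically reduced components of $J_m(X)$ with
the Rees valuations $v$ of $I$ for which $v(I)$ divides $m+1$, subject to a
tameness condition in positive characteristic (Theorem~\ref{main}). This
tells precisely when a reduced jet scheme can be reducible.

We then show that the phenomenon exhibited by the Veronese cone cannot
persist as $m$ grows. If $X$ is connected and $J_m(X)$ is generically
reduced for infinitely many $m$, then each of these schemes is irreducible,
and the symbolic powers of $I$ are the integral closures of its ordinary
powers (Theorem~\ref{irreducible}). Over ${\mathbb C}$ it follows that $X$
is normal and Cohen--Macaulay, with rational singularities
(Theorem~\ref{rational}).

\medskip

In Section~\ref{single} the order $m\geq 1$ is fixed. We first prove that
$J_m(X)$ is singular at every point of $\Jb_m(X)$ that lies over a singular
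point of $X$ (Theorem~\ref{singular}). Hence a normal jet algebra has
reflexive graded components. This removes the hypotheses on the equations
from \cite[Theorem 2.11]{SUV} and answers \cite[Question 3.12]{SUV}
affirmatively, without the Cohen--Macaulay assumption
(Corollary~\ref{normal}).

The rest of that section is motivated by Berger's conjecture that a reduced
curve with torsionfree differentials is smooth, to which counterexamples
have recently been announced \cite{BC}. In \cite[Theorems 2.6 and 2.8]{SUV}
an analogue, with the reducedness of $\za$ as hypothesis, was proved for
irreducible algebroid curves and for quasi-homogeneous ones in
characteristic zero. Sebag \cite{Se} proved a similar statement for arc
schemes of plane curves. We show that, in any dimension and characteristic,
the reducedness of a single $\jj_m$ makes $A$ regular in codimension one
(Theorem~\ref{berger}). For $m=1$ and $A$ equidimensional, $A$ is moreover a
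hypersurface in codimension two (Theorem~\ref{codim2}). Finally, the
Veronese example of \cite{SUV} is the only one of its kind among cones over
smooth complex surfaces (Corollary~\ref{cones}).

\medskip

Several of our tools are borrowed. The valuation attached to a component of
a jet scheme comes from Ein, Lazarsfeld and Musta\c t\u a \cite{ELM}.
Deciding which valuations occur is the embedded Nash problem (see
\cite{Nash}), and Theorem~\ref{main} settles it for the components of
multiplicity one. Computing tangent spaces of jet schemes through modules
over $k[[t]]$ is standard (see \cite{dFD2}). The deformation of
$k[t]/(t^{m+1})$ used in Section~\ref{single} is of the kind that underlies
the factorization structure on jet spaces \cite{BD}.

\section{The reduced components of a jet scheme}\label{rees}

Unless stated otherwise, $k$ is an algebraically closed field of arbitrary
characteristic. Let $R=k[x_1,\ldots,x_N]$, let $I=(f_1,\ldots,f_r)$ be a
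nonzero proper ideal, and set $A=R/I$ and $X=\Spec(A)$. We always write
$$n=m+1.$$
The points of $J_m(X)$ with values in a $k$-algebra $\Lambda$ are the
homomorphisms $A\to\Lambda[t]/(t^n)$. Rescaling $t$ defines a grading of
$\jj_m$ by finite $A$-modules, with $A$ in degree zero. If $U\subset X$ is
open then $J_m(U)$ is the preimage of $U$ in $J_m(X)$. If $U$ is smooth of
pure dimension $d$, then \'etale coordinates identify $J_m(U)$ locally with
$U\times\af^{md}$. For reduced $X$ we let $\Jb_m(X)$ be the closure of
$J_m(\Reg X)$.

Let $W$ be an irreducible component of $J_m(X)$. For $0\neq h\in R$ put
$$\ord_W(h)=\min\{\ord_t h(\beta)\mid \beta\in k[[t]]^N,\ \
\beta \bmod t^n\in W\}.$$
This number is finite, because $\beta+t^nk[[t]]^N$ is Zariski dense in
$k((t))^N$. It is the order of $h$ along the {\it generic arc\/} over $W$,
whose coefficients up to degree $m$ are the coordinates of the generic point
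of $W$ and whose other coefficients are indeterminates. Thus $\ord_W$
extends to a valuation of the fraction field of $R$. Its center on $\af^N$
is the closure of the image of $W$.

Let $Y\subset \af^N\times{\mathbb P}^{r-1}$ be the blowup of $I$ and
$\overline Y$ its normalization. The {\it Rees valuations\/} of $I$ are the
orders of vanishing $v$ along the prime divisors $E_v\subset\overline Y$
lying over $X$. They form the unique minimal set of normalized discrete
valuations that determines all the integral closures $\overline{I^j}$ (see
\cite[Chapter 10]{SH}). We call $v$ {\it tame\/} if $v(I)$ is invertible in
$k$ and the residue field $\kappa(v)$ is separable over the residue field
$\kappa_0$ of the center of $v$ on $Y$. In characteristic zero every Rees
valuation is tame.

Tameness can be expressed by differentials. Let $y$ be a uniformizer of $v$,
write $\mu=v(I)$ and $f_j=y^\mu u_j$, and denote residues in $\kappa(v)$ by
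bars. Say $\bar u_1\ne0$. If $\eta$ is an indeterminate, the elements
$\bar x_i$ and $\eta^\mu\bar u_j$ generate the subfield
$\kappa_0(\eta^\mu\bar u_1)$ of $\kappa(v)(\eta)$. The resulting finite
extension is separable exactly when $v$ is tame. Therefore
\begin{equation}\label{tame}
v \mbox{ is tame}\iff \mbox{the } d\bar x_i \mbox{ and }
d(\eta^\mu\bar u_j) \mbox{ span } \Omega_{\kappa(v)(\eta)/k}.
\end{equation}
Note that the last vector space has dimension $N$.

\subsection{Components of multiplicity one}

For $l\geq n$ let $Z_l=J_m(X)\times\af^{(l-m)N}$ be the scheme-theoretic
preimage of $J_m(X)$ in $J_l(\af^N)$. On $Z_l$ every $f_j(\beta)$ is
divisible by $t^n$, and we let $g_j(\beta)$ be its coefficient of $t^n$.
Define
$$\lambda:Z_l\longrightarrow\af^{N+r},\qquad
\lambda(\beta)=(\beta(0),g_1(\beta),\ldots,g_r(\beta)).$$
The key observation is that $\lambda$ has constant rank, no matter how
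singular $Z_l$ is. Write $\Theta$ for the $r\times N$ Jacobian matrix of the
$f_j$.

\begin{Lemma}\label{lattice}
Let $\beta\in k[[t]]^N$ represent a closed point of $Z_l$ and set
$$L=\{\delta\in k[[t]]^N\mid \Theta(\beta)\delta\in t^nk[[t]]^r\}.$$
The tangent space of $Z_l$ at this point is $L/t^{l+1}k[[t]]^N$, and the
kernel of $d\lambda$ is $tL/t^{l+1}k[[t]]^N$. In particular, $d\lambda$ has
rank $N$.
\end{Lemma}

\demo The description of the tangent space is Taylor's formula, which also
shows that $d\lambda$ sends $\delta$ to the value at $t=0$ of
$(\delta,\,t^{-n}\Theta(\beta)\delta)$. This value is zero if and only if
$\delta=t\delta'$ with $\Theta(\beta)\delta'\in t^nk[[t]]^r$, that is, with
$\delta'\in L$. Finally, $L$ contains $t^nk[[t]]^N$ and hence is free of
rank $N$. \QED

\begin{Theorem}\label{main}
Let $m\geq0$. The irreducible components $W$ of $J_m(X)$ along which
$J_m(X)$ is generically reduced are in bijection with the tame Rees
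valuations $v$ of $I$ such that $v(I)$ divides $m+1$. The bijection is
determined by
$$\ord_W=\frac{m+1}{v(I)}\,v.$$
\end{Theorem}

\demo Let $W$ be a generically reduced component and let
$\beta\in M[[t]]^N$ be the generic arc over $W$, where $M$ is a purely
transcendental extension of $k(W)$. Write $g_j=g_j(\beta)\in M$. At a
general closed point the variety $W\times\af^N$ has the same tangent space
as $Z_n$. By Lemma~\ref{lattice},
\begin{equation}\label{rankN}
\mbox{the } d\beta_i(0) \mbox{ and } dg_j \mbox{ span a subspace of
dimension $N$ in } \Omega_{M/k}.
\end{equation}
As $k$ is perfect, the field $F=k(\beta(0),g_1,\ldots,g_r)$ has
transcendence degree at least $N$. Since $\beta(0)$ is a point of $X$ and
$\dim X<N$, some $g_j$ is nonzero, say $g_1$. Thus $\ord_W(I)=n$.

The center of $\ord_W$ on $Y$ is the point $(\beta(0),[g_1:\cdots:g_r])$.
Its residue field, together with $g_1$, generates $F$, and so has
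transcendence degree at least $N-1$. This point lies over $X$. Hence it has
codimension one in $Y$, and $\trdeg_kF=N$. The center of $\ord_W$ on
$\overline Y$ then has codimension one too. It follows that $\ord_W=ev$ for
a Rees valuation $v$ and a positive integer $e$, and that $n=e\mu$ with
$\mu=v(I)$.

Let $\eta\in M$ be the leading coefficient of $y(\beta)$. The arc $\beta$
embeds $\kappa(v)$ in $M$, with $\beta_i(0)=\bar x_i$ and
$g_j=\eta^\mu\bar u_j$. In particular $F\subset\kappa(v)(\eta)$, so $\eta$
is transcendental over $\kappa(v)$. Now (\ref{tame}) and (\ref{rankN}) show
that $v$ is tame.

Conversely, let $v$ be a tame Rees valuation with $n=e\mu$. Choose a smooth
affine open set $U\subset\overline Y$ meeting $E_v$, with \'etale
coordinates $y,z_2,\ldots,z_N$ such that $y$ defines $E_v\cap U$. Let
$\pi:U\to\af^N$ be the natural map. For $l\geq n$ let $V_l\subset J_l(U)$
be defined by the condition that $y$ be divisible by $t^e$. This is the
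product of $E_v\cap U$ and an affine space, one of whose coordinates is the
coefficient $\eta$ of $t^e$ in $y$. The map $\pi$ induces
$\varphi:V_l\to Z_l$, and the components of $\lambda\varphi$ are the
$\bar x_i$ and the $\eta^\mu\bar u_j$. By (\ref{tame}), $d(\lambda\varphi)$
has rank $N$ at a general closed point $\gamma$ of $V_l$.

Lift $\gamma$ to an arc on $U$, and let $L$ be the module that
Lemma~\ref{lattice} attaches to its image in $\af^N$. Evaluating $d\pi$
along this arc, put
$$L'=d\pi\bigl(t^ek[[t]]\,\partial_y\oplus k[[t]]\,\partial_{z_2}\oplus
\cdots\oplus k[[t]]\,\partial_{z_N}\bigr).$$
Then $L'$ is a $k[[t]]$-submodule of $L$, and its image in the tangent space
of $Z_l$ is the image of $d\varphi$. As $d(\lambda\varphi)$ has rank $N$,
Lemma~\ref{lattice} gives $L'+tL=L$. By Nakayama's lemma $L'=L$, so
$d\varphi$ is surjective at $\gamma$.

Consequently, minimal generators of the maximal ideal of
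$\widehat\oo_{Z_l,\varphi(\gamma)}$ map to part of a regular system of
parameters of $\widehat\oo_{V_l,\gamma}$, and therefore satisfy no power
series relation. Thus $Z_l$ is smooth at $\varphi(\gamma)$, and $V_l$
dominates the component through this point. This component is
$W(v)\times\af^{(l-m)N}$, where $W(v)$ is the closure of the image of $V_l$
in $J_m(X)$, which does not depend on $l$. So $W(v)$ is a generically
reduced component. For $0\neq h\in R$ and large $l$, the order of $h$ at a
general point of $V_l$ is $ev(h)$. Hence $\ord_{W(v)}=ev$.

It remains to see that a component $W$ with $\ord_W=ev$ equals $W(v)$. The
generic arc over $W$ lifts to $U$, and $y$ has order $e$ along the lift.
Therefore $W\subset W(v)$, and equality follows. \QED

For $m=1$, part (a) of the next result replaces the number of generators in
\cite[Corollary 2.2(a)]{SUV} by the analytic spread $\ell(\cdot)$.

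\begin{Corollary}\label{spread}
Assume that $X$ is reduced, that $J_m(X)$ is generically reduced, and that
one of the following holds{\rm :}
\begin{enumerate}
\item[{\rm (a)}] $\ell(I_\fp)<\dim R_\fp$ for every non-minimal
$\fp\in V(I)${\rm ;}
\item[{\rm (b)}] $k$ has characteristic $p>0$ and $m+1$ is a power of $p$.
\end{enumerate}
Then $J_m(X)=\Jb_m(X)$ as sets.
\end{Corollary}

\demo Let $W$ be a component, $v$ the corresponding Rees valuation, and
$\fp$ its center on $R$. We must show that $\fp$ is minimal over $I$. The
center of $v$ on $Y$ is a divisor, so the fiber of $Y$ over $\fp$ has
dimension $\dim R_\fp-1$. This means that $\ell(I_\fp)=\dim R_\fp$, which
settles (a). In case (b) tameness forces $v(I)=1$. By Theorem~\ref{main}
for $m=0$, the valuation $v$ then belongs to a component of $X$. \QED

In particular, a reduced tangent algebra in characteristic two is always
torsionfree.

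\begin{Example}\rm
Let ${\rm char}(k)=0$ and let $I$ be generated by the $q\times q$ minors of
a generic $a\times b$ matrix, where $2\leq q<a\leq b$. Its Rees valuations
are the orders of vanishing along the loci of rank less than $j$, for
$1\leq j\leq q$, and their values on $I$ are $q-j+1$ (see
\cite[Section 10]{BV}). Hence the number of generically reduced components
of $J_m(X)$ is the number of divisors of $m+1$ that do not exceed $q$. By
contrast, the total number of components grows linearly with $m$ (see
\cite{Doc}).
\end{Example}

\subsection{Reducedness and irreducibility}

\begin{Theorem}\label{irreducible}
Let $X$ be reduced and connected, and let ${\mathcal M}$ be an infinite set
of positive integers. The following are equivalent{\rm :}
\begin{enumerate}
\item[{\rm (i)}] $J_m(X)$ is generically reduced for every
$m\in{\mathcal M}${\rm ;}
\item[{\rm (ii)}] $J_m(X)$ is irreducible for every $m\in{\mathcal M}$.
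\end{enumerate}
If these conditions hold, then $I$ is prime and $I^{(j)}=\overline{I^j}$ for
all $j$. Equivalently, $I$ has only one Rees valuation.
\end{Theorem}

\demo Condition (ii) implies (i) because $J_m(\Reg X)$ is a smooth nonempty
open subset of $J_m(X)$.

Assume (i). Fix a minimal prime $\fp$ of $I$, of height $c$, and let $v_0$
be the order valuation of $R_\fp$. After renumbering, choose
$a\in R\setminus\fp$ such that $IR_a=\fp R_a=(f_1,\ldots,f_c)R_a$ and the
Jacobian matrix of $f_1,\ldots,f_c$ has rank $c$ on all of $\Spec(A_a)$.
Over $R_a$ we are blowing up a smooth variety. Hence $v_0$ is a Rees
valuation with $v_0(I)=1$, and $v(a)>0$ for every other Rees valuation $v$.

Consider the domain
$$G'=\bigoplus_{j\geq0}\fp^{(j)}/\fp^{(j+1)}$$
and the image $G$ of $\gr_I(R)$ in $G'$. For $h\in\fp^{(j)}$ let $h^*$ be
its class in degree $j$. Note that $G$ is an affine domain and that
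$G_a=G'_a=A_a[f_1^*,\ldots,f_c^*]$.

We claim that $G'$ is integral over $G$. Otherwise some $h^*$, with
$h\in\fp^{(j)}$, has a pole along a prime divisor of the normalization of
$\Spec(G)$. A formal curve transversal to this divisor at a general point
yields a homomorphism $\theta:G\to k[[t]]$ with $\theta(a)\neq0$, whose
extension to $G_a$ satisfies $\ord_t\theta(h^*)<0$. Set
$\gamma=(\theta(x_1),\ldots,\theta(x_N))$. Since $a(\gamma)\ne0$, there is
a vector $\xi\in k((t))^N$ with
$$\sum_{l=1}^N\frac{\partial f_i}{\partial x_l}(\gamma)\,\xi_l
=\theta(f_i^*),\qquad 1\leq i\leq c.$$
For large $n$ the vector $\beta_n=\gamma+t^n\xi$ lies in $k[[t]]^N$. As
$n\to\infty$ we have, in the $t$-adic topology, $b(\beta_n)\to b(\gamma)$
for all $b\in R_a$, and $t^{-n}f_i(\beta_n)\to\theta(f_i^*)$ for $i\leq c$.
Every element of $\fp^{(l)}$ is a form of degree $l$ in $f_1,\ldots,f_c$
with coefficients in $R_a$. Therefore
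$$t^{-ln}f(\beta_n)\longrightarrow\theta(f^*)\qquad\mbox{for all }
f\in\fp^{(l)}.$$
Apply this to $f_1,\ldots,f_r$, whose classes lie in $G$, and to $h$ and
$a$. For all large $n$ we obtain
\begin{equation}\label{orders}
\ord_tf_i(\beta_n)\geq n\ \ (1\le i\le r),\qquad \ord_th(\beta_n)<jn,
\qquad\ord_ta(\beta_n)=\ord_ta(\gamma).
\end{equation}

Now take $n=m+1$ with $m\in{\mathcal M}$ large. By (\ref{orders}),
$\beta_n$ defines a point of $J_m(X)$. A component through this point is
generically reduced, so Theorem~\ref{main} provides a Rees valuation $v$
with
$$\ord_tf(\beta_n)\geq\frac{n}{v(I)}\,v(f)\qquad\mbox{for all } f\in R.$$
The choice $f=h$ excludes $v=v_0$. Once $n$ is large enough, the choice
$f=a$ excludes each of the finitely many other Rees valuations. This
contradiction proves the claim.

Thus $G'$ lies in the normalization of $G$, and so it is a finite
$G$-module, generated in degrees at most $q$, say. For $j\geq q$ this gives
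$\fp^{(j)}\subset I^{j-q}+\fp^{(j+1)}$, and by iteration
$\fp^{(j)}\subset I^{j-q}+\fp^{(l)}$ for every $l$. If $\fn\supset\fp$ is a
maximal ideal then $\fp^{(l)}\subset\fn^l$ by the Zariski--Nagata theorem.
Krull's intersection theorem now yields
$$\fp^{(j)}R_\fn\subset I^{j-q}R_\fn.$$
Taking $j=q+1$ we see that no other component of $X$ meets $V(\fp)$. As $X$
is connected, $I=\fp$, and $I^{(j)}\subset I^{j-q}$. If $h\in I^{(j)}$ then
$h^l\in I^{jl-q}$ for all large $l$, so $h\in\overline{I^j}$ by the
valuative criterion. The reverse inclusion holds because
$I^{(j)}=\{h\in R\mid v_0(h)\geq j\}$. Hence $v_0$ is the only Rees
valuation. By Theorem~\ref{main} each $J_m(X)$ has just one generically
reduced component, and (ii) follows. \QED

\subsection{Relation to rational singularities}

In this part $k={\mathbb C}$. For a variety $X\subset\af^N$ of codimension
$c$, choose a log resolution $\pi:Y'\to\af^N$ of $I$ and of the ideal of
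$\Sing X$ that coincides with the blowup of $X$ away from $\Sing X$. Write
$$I\oo_{Y'}=\oo_{Y'}\Bigl(-\sum_{i\geq0}\mu_iE_i\Bigr),\qquad
K_{Y'/\af^N}=\sum_{i\geq0}b_iE_i,\qquad a_i=b_i+1-c\mu_i.$$
Here $E_0$ dominates $X$, with $\mu_0=1$ and $a_0=0$, and the other $E_i$
make up $\pi^{-1}(\Sing X)$. We use the following known facts.
\begin{enumerate}
\item[(A)] Let $\nu_i\geq0$ be integers such that the $E_i$ with $\nu_i>0$
have a common point. The arcs on $Y'$ having order $\nu_i$ along each $E_i$
map onto a cylinder of codimension $\sum\nu_i(b_i+1)$ in the arc space of
$\af^N$ (\cite[Theorem A]{ELM}).
\item[(B)] The union of the $E_i$ with $a_i\leq0$ is connected in a
neighborhood of every fiber of $\pi$. This is the Koll\'ar--Shokurov theorem
\cite[Theorem 5.48]{KM} for $D=\sum(1-a_i)E_i$. It applies because $\pi_*D$
is effective and $-(K_{Y'}+D)$ is $\pi$-nef.
\item[(C)] If $a_i\geq1$ for all $i>0$ then $X$ is Mather--Jacobian
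canonical, and if $a_i\geq2$ for all $i>0$ it is Mather--Jacobian terminal.
This is the inversion of adjunction of \cite{dFD1,Is3}. A Mather--Jacobian
canonical variety is normal and has rational singularities (see
\cite[Propositions 1.1 and 3.1]{EI}).
\end{enumerate}

\begin{Theorem}\label{rational}
Let $X$ be a connected reduced affine scheme of finite type over
${\mathbb C}$. If $J_m(X)$ is generically reduced for infinitely many $m$,
then $X$ is a Mather--Jacobian canonical variety. In particular, $X$ is
normal and Cohen--Macaulay and has rational singularities.
\end{Theorem}

\demo By Theorem~\ref{irreducible}, $X$ is a variety and $J_m(X)$ is
irreducible for some $m$ with $n>\max\mu_i$. Then $J_m(X)$ has codimension
$nc$ in $J_m(\af^N)$, and its part over $\Sing X$ has larger codimension.

Let $E_i$, with $i>0$, meet $E_0$. Apply (A) with $\nu_i=1$,
$\nu_0=n-\mu_i$ and all other entries zero. The resulting arcs are centered
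in $\Sing X$, have order $n$ along $I$, and form a cylinder of codimension
$nc+a_i$. Hence $a_i\geq1$. So $E_0$ is disjoint from the other divisors in
(B). Since $E_0$ meets every fiber over $X$, there are no such divisors. Now
use (C). \QED

\section{Jet algebras of a fixed order}\label{single}

From now on $X$ is reduced and $m\geq1$. We will deform $k[t]/(t^n)$ by
means of the monic polynomial
$$P=t^n-s(1-t)\in k[s][t].$$
The rational function $t^n/(1-t)$ has nonzero derivative in every
characteristic. So there is an open neighborhood $T$ of $0$ in $\Spec k[s]$
such that $P$ has $n$ distinct roots over each point of $T\setminus\{0\}$.
Let $H(X)$ be the $T$-scheme whose points with values in a $k[T]$-algebra
$\Lambda$ are the homomorphisms $A\to\Lambda[t]/(P)$. It is a closed
subscheme of $T\times\af^{nN}$. Its fiber over $0$ is $J_m(X)$, and over
$T\setminus\{0\}$ it is \'etale locally the constant family $X^n$,
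functorially in $X$.

An open set $U\subset X$ defines an open set $H(U)\subset H(X)$ with special
fiber $J_m(U)$. If $U$ is smooth of pure dimension $d$, the infinitesimal
lifting criterion shows that $H(U)\to T$ is smooth, of relative dimension
$nd$.

\subsection{Normal jet algebras}

\begin{Theorem}\label{singular}
Let $X$ be equidimensional. Then $J_m(X)$ is regular at a point of
$\Jb_m(X)$ if and only if that point lies over $\Reg X$.
\end{Theorem}

\demo The ``if'' part is clear, and for the converse it suffices to treat a
closed point $\alpha\in\Jb_m(X)$. Set $d=\dim X$. If $J_m(X)$ is regular at
$\alpha$, its local ring there has dimension $nd$. On the other hand,
$\alpha$ lies in the closure of $H(\Reg X)$, so
$\dim\oo_{H(X),\alpha}\geq nd+1$. It follows that $\oo_{H(X),\alpha}$ is
regular and that $s$ is part of a regular system of parameters. Hence
$H(X)\to T$ has a section over $k[[s]]$ through $\alpha$. Such a section is
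a homomorphism
$$\gamma:A\longrightarrow k[[s]][t]/(P)\simeq k[[t]]$$
that reduces to $\alpha$ modulo $(s)=(t^n)$.

Let $e$ be the embedding dimension of $X$ at $\alpha(0)$. The
$k[[t]]$-module $\gamma^*\Omega_{A/k}$ is a direct sum of $e$ nonzero cyclic
modules, at least $d$ of which are free. The tangent space of $J_m(X)$ at
$\alpha$ is ${\rm Hom}(\gamma^*\Omega_{A/k},k[t]/(t^n))$, so its dimension
is at least $nd+(e-d)$. Since this dimension is $nd$, we conclude that
$e=d$. \QED

The next statement is given in the setting of \cite{SUV}. The jet algebras
of a localization of an affine algebra are the localizations of its jet
algebras.

\begin{Corollary}\label{normal}
Let $A$ be a domain essentially of finite type over a perfect field $k$. The
following are equivalent{\rm :}
\begin{enumerate}
\item[{\rm (i)}] $\jj_m$ is normal{\rm ;}
\item[{\rm (ii)}] $A$ is normal and every graded component of $\jj_m$ is a
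reflexive $A$-module.
\end{enumerate}
Moreover, if $\za$ is normal then $\edim A_\fp\leq2\dim A_\fp-2$ for every
non-regular prime $\fp$ of $A$.
\end{Corollary}

\demo Under (ii), $\jj_m$ is the intersection of the regular domains
$\jj_m\otimes_AA_\fp$ with $\hht\fp\leq1$, hence is normal.

Assume (i). Having no nontrivial idempotents, $\jj_m$ is a domain, and its
retract $A$ is normal. Write $A$ as a localization of an affine domain and
apply Theorem~\ref{singular} after extending scalars to $\bar k$. As $k$ is
perfect, we find that regular primes of $\jj_m$ contract to regular primes
of $A$. This applies to all primes of height at most one. Since $\jj_m$ is
flat over the regular locus, their contractions have height at most one.

Thus if $\hht\fp\geq2$, the ideal $\fp\jj_m$ has height at least two, and
hence grade at least two. So $H^i_\fp(\jj_m)=0$ for $i\leq1$, and the
localization at $\fp$ of each graded component has depth at least two. Being
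torsionfree, these components are reflexive.

For the last assertion we may assume that $(A,\fp)$ is local and not
regular. The ideal $\fp\za$ is prime, the quotient being a polynomial ring
in $\mu(\Omega_{A/k})$ variables. By the above it is not a regular prime, so
its height is at least two. By the dimension formula this height equals
$$\dim A+\rank\Omega_{A/k}-\mu(\Omega_{A/k})=2\dim A-\edim A.$$
\QED

We also obtain one implication of the theorem of Ein and Musta\c t\u a for
arbitrary varieties.

\begin{Corollary}
If all the jet schemes of a complex variety $X$ are normal, then $X$ is
Mather--Jacobian terminal.
\end{Corollary}

\demo We use the notation preceding Theorem~\ref{rational}. Fix $i>0$. The
scheme $J_{\mu_i-1}(X)$ is a normal variety of codimension $c\mu_i$ in
$J_{\mu_i-1}(\af^N)$. By Theorem~\ref{singular}, its part over $\Sing X$ has
codimension at least $c\mu_i+2$. Applying (A) with $\nu_i=1$ and all other
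entries zero, we get $b_i+1\geq c\mu_i+2$. Now use (C). \QED

\subsection{An analogue of Berger's conjecture}

Near a jet all of whose generizations lie over a prime $\fp$, reducedness
forces the ideal $\fp$ to vanish. We will show that this never happens at
the jets of the following kind.

\begin{Definition}\rm
A point $\fP\in J_m(X)$ is a {\it limit jet\/} if there are a Noetherian
local $k$-algebra $(\oo,\fm)$, a regular element $s\in\fm$, a polynomial
$q\in k[t]$ of degree less than $n$ with $q(0)=1$, and a homomorphism
$$\alpha:A\longrightarrow\oo[t]/(t^n-sq)$$
whose reduction modulo $\fm$ is a jet supported at $\fP$.
\end{Definition}

\begin{Proposition}\label{move}
Let $\fP$ be a limit jet lying over a non-minimal prime $\fp$ of $A$. Then
$\fp(\jj_m)_\fP\neq0$.
\end{Proposition}

\demo Suppose that $\fp(\jj_m)_\fP=0$. Then:
\begin{enumerate}
\item[$(*)$] If $\Lambda$ is a local $k$-algebra, every homomorphism
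$A_\fp\to\Lambda[t]/(t^n)$ whose reduction to the residue field of $\Lambda$
is supported at $\fP$ sends $\fp$ into $(t)$.
\end{enumerate}

Write $A_\fp=Q/J$, where $(Q,\fn)$ is a regular local ring essentially of
finite type over $k$ and $J\subset\fn^2$. Let $x_1,\ldots,x_e$ be a regular
system of parameters of $Q$; note that $e\geq1$. Let $y_1,\ldots,y_b\in Q$
lift a separating transcendence basis of $Q/\fn$. Then $Q$ is formally
\'etale over the polynomial ring $k[x,y]$.

Take $\oo,s,q,\alpha$ as in the definition. We may assume that $\oo$ is
complete. Set
$$F=t^n-sq,\qquad\oo'=\oo[t]/(F)=\oo[[t]]/(F),\qquad B=\oo/(s).$$
The ring $\oo'$ is local and free over $\oo$, and $s\oo'=t^n\oo'$. Hence $t$
is regular on $\oo'$. The map $\alpha$ extends to $A_\fp$, and we denote by
$\bar\alpha:A_\fp\to B[t]/(t^n)$ its reduction modulo $s$.

We prove by induction that $\bar\alpha(\fp)\subset(t^j)$ for
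$1\leq j\leq n$. The case $j=1$ is $(*)$. Assume the inclusion for some
$j<n$, so that $\alpha(\fp)\subset t^j\oo'$. By formal \'etaleness, $\alpha$
lifts to a homomorphism $\tilde\alpha:Q\to\oo[[t]]$ that sends every $x_i$
into $(t^j)$. Then
$$\tilde\alpha(J)\subset(t^j)\cap(F)=(t^jF).$$
Reducing modulo $s$, we see that $\bar\alpha$ lifts to a homomorphism
$A_\fp\to B[t]/(t^{n+j})$. Let $\Lambda=B[\varepsilon]/(\varepsilon^{j+1})$
and compose this lift with
$$B[t]/(t^{n+j})\longrightarrow\Lambda[t]/(t^n),\qquad
t\mapsto t+\varepsilon,$$
which is well defined because $(t+\varepsilon)^{n+j}=0$. By $(*)$, the image
of $\fp$ under the composite vanishes at $t=0$. This says precisely that
$\bar\alpha(\fp)\subset(t^{j+1})$.

We have shown that $\bar\alpha(\fp)=0$. Now let
$\Lambda=B[\varepsilon]/(\varepsilon^2)$. By formal \'etaleness again,
$\bar\alpha$ lifts to a homomorphism $Q\to\Lambda[t]/(t^n)$ with
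$x_i\mapsto\varepsilon$ and $y_i\mapsto\bar\alpha(y_i)$. It annihilates
$\fn^2$, hence factors through $A_\fp$. This contradicts $(*)$. \QED

\begin{Corollary}\label{limit}
Assume that $\jj_m$ is reduced, and let $\fp$ be the generic point of a
component of $\Sing X$. Then every limit jet over $\fp$ belongs to
$\Jb_m(X)$.
\end{Corollary}

\demo If $\fP\notin\Jb_m(X)$ lies over $\fp$, then every prime contained in
$\fP$ lies over $\Sing X$, hence over $\fp$. Thus $\fp(\jj_m)_\fP$ is
nilpotent, and therefore zero. By Proposition~\ref{move}, $\fP$ is not a
limit jet. \QED

\begin{Theorem}\label{berger}
If $\jj_m$ is reduced for some $m\geq1$, then $A$ is regular in codimension
one. In particular, no jet scheme of positive order of a singular curve is
reduced.
\end{Theorem}

\demo Suppose that $\Sing X$ has a component $Z$ whose generic point $\fp$
has height one. Replacing $X$ by an affine neighborhood of $\fp$, we may
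assume that $X$ has pure dimension $d$, that $\Sing X=Z$, and that the
normalization $\nu:\widetilde X\to X$ has smooth source.

Let $\overline H$ be the closure of $H(\Reg X)$ in $H(X)$, with its reduced
structure. It has pure dimension $nd+1$, and $s$ is regular on it. So its
special fiber $\overline H_0$ has pure dimension $nd$ and consists of limit
jets. The part of $\Jb_m(X)$ over $Z$ has dimension less than $nd$. Hence,
by Corollary~\ref{limit}, no generic point of $\overline H_0$ lies over
$\fp$. After shrinking $X$ once more, no generic point of $\overline H_0$
lies over $Z$. The closed set
$$C=\overline H_0\setminus J_m(\Reg X)$$
then has codimension at least two in $\overline H$.

The affine scheme $H(\widetilde X)$ is smooth and contains $H(\Reg X)$ as a
dense open subset. So $\nu$ induces a birational morphism
$\varphi:H(\widetilde X)\to\overline H$. It is an isomorphism over
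$H(\Reg X)$. It is finite where $s\neq0$, because $\widetilde X^n\to X^n$ is
finite. Thus $\varphi$ is finite over $\overline H\setminus C$. A regular
function on $H(\widetilde X)$ is therefore a rational function on the
normalization of $\overline H$ that has no poles in codimension one, hence
no poles at all. It follows that $\varphi$ is finite.

Let $z\in X$ be a closed point and $F=\nu^{-1}(z)$ the scheme-theoretic
fiber. Pulling back $H(\widetilde X)\to H(X)$ along the constant section
$T\to H(X)$ defined by $z$, we find that $H(F)\to T$ is finite. Its special
fiber $J_m(F)$ contains a copy of every tangent space of $F$, so $F$ is
reduced. Say $F$ consists of $e$ points. Then $H(F)\to T$ is finite and
\'etale, with $e$ points over $0$ and $e^n$ points over any other closed
point. Since $n\geq2$, we get $e=1$. So $\nu$ is a closed immersion, and
hence an isomorphism. This is impossible because $X$ is singular. \QED

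\subsection{Tangent algebras in low dimension}

For $m=1$ there is a classical source of limit jets. Let $\dd$ be the kernel
of the multiplication $A\otimes_kA\to A$, and consider the {\it tangent star
cone}
$$\Sigma=\Spec\gr_\dd(A\otimes_kA)\subset\Spec(\za)$$
(see \cite{star}). We write $\Sigma_z$ for its fiber over $z\in X$.

\begin{Lemma}\label{starlemma}
Assume that $\za$ is reduced, and let $\fp$ be the generic point of a
component of $\Sing X$. Then $\Sigma_\fp\subset\Jb_1(X)$ as sets.
\end{Lemma}

\demo In characteristic two this follows from Corollary~\ref{spread}(b).
Otherwise, let $\oo$ be the local ring of $(A\otimes_kA)[u,\dd u^{-1}]$ at a
point of $\Sigma=V(u)$. Write $a'=a\otimes1$ and $a''=1\otimes a$. The
homomorphism
$$A\longrightarrow\oo[t]/(t^2-u^2/4),\qquad
a\mapsto\frac{a'+a''}{2}+\frac{a''-a'}{u}\,t$$
exhibits this point as a limit jet. Now apply Corollary~\ref{limit}. \QED

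\begin{Theorem}\label{codim2}
Let $X$ be equidimensional. If $\za$ is reduced, then $A_\fp$ is a normal
hypersurface ring whenever $\hht\fp\leq2$. In particular, if $\dim X\leq2$
the following are equivalent{\rm :}
\begin{enumerate}
\item[{\rm (i)}] $\za$ is reduced{\rm ;}
\item[{\rm (ii)}] $\za$ is $A$-torsionfree{\rm ;}
\item[{\rm (iii)}] $X$ is normal and locally a hypersurface.
\end{enumerate}
\end{Theorem}

\demo Set $d=\dim X$. By Theorem~\ref{berger}, it suffices to show that $X$
is a hypersurface at a general closed point $z$ of any $(d-2)$-dimensional
component $Z$ of $\Sing X$. The part of $\Jb_1(X)$ over $Z$ has dimension at
most $2d-1$. So Lemma~\ref{starlemma} gives $\dim\Sigma_z\leq d+1$.

Place $z$ at the origin, and choose linear forms $w_1,\ldots,w_{d+1}$ whose
only common zero on the cone $\Sigma_z$ is the vertex. The coordinate ring
of $\Sigma_z$ is the special fiber ring of $\dd$ at $(z,z)$. Hence, locally
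at $(z,z)$, the elements $w_i''-w_i'$ generate a reduction $\dd_0$ of $\dd$.
Along the diagonal of $\Reg X$ the ideal $\dd$ is a complete intersection
and has no proper reduction. Therefore $\dd/\dd_0$ is annihilated by a power
of ${\mathfrak j}\otimes1$, where ${\mathfrak j}$ is the ideal of $Z$.

Let $\widehat A$ be the completion of $A$ at $z$, and let $B$ be the image
of $k[[w_1,\ldots,w_{d+1}]]$ in $\widehat A$. Restricting to $\{z\}\times X$
shows that the $w_i$ generate an ideal primary to the maximal ideal, so
$\widehat A$ is finite over $B$. As $\widehat A$ is reduced and
equidimensional, so is $B$. Thus $B$ is a hypersurface ring.

The completion of $\dd/\dd_0$ is the kernel of the multiplication
$\widehat A\otimes_B\widehat A\to\widehat A$. This map is therefore
bijective at every prime $\fq$ of $B$ that does not contain
${\mathfrak j}\widehat A\cap B$. At such a prime the vector space
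$\widehat A\otimes_B\kappa(\fq)$ is isomorphic to its tensor square, hence
is one-dimensional. So $B_\fq=\widehat A_\fq$, and this ring is regular.
Since $\dim Z=d-2$, we conclude that $B$ is normal and that
$B\subset\widehat A$ is birational. Thus $\widehat A=B$, as required.

This also proves (i) $\Rightarrow$ (iii), and (ii) $\Rightarrow$ (i) is
clear. Under (iii), $\Omega_{A/k}$ has projective dimension at most one and
$\edim A_\fp\leq2\dim A_\fp-1$ at the singular primes. These conditions
imply (ii) (see \cite[Section 3.1]{SUV}). \QED

In dimension three, (i) no longer implies (ii), as the Veronese cone of
\cite[Example 2.4]{SUV} shows. The next result accounts for that example.

\begin{Corollary}\label{cones}
Let $V\subset{\mathbb P}^{N-1}_{\mathbb C}$ be a smooth non-degenerate
projective variety with homogeneous coordinate ring $A$, and assume that
$\za$ is reduced. Then the secant variety and the tangential variety of $V$
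coincide. If moreover $V$ is a surface and $\za$ is not a domain, then $V$
is the Veronese surface in ${\mathbb P}^5$.
\end{Corollary}

\demo We may assume that $V$ is not linear, so that $\Sing X$ is the vertex
$0$. For $a,b\in X$, the pairs $(ua,ub)$ with $u\to0$ show that
$b-a\in\Sigma_0$. Thus $\Sigma_0$ contains the cone over the secant variety.
On the other hand, every tangent vector belonging to $\Jb_1(X)$ lies in the
cone over the tangential variety. The first assertion now follows from
Lemma~\ref{starlemma}.

If $\za$ is not a domain, the tangent space $\af^N$ at the vertex is not
contained in $\Jb_1(X)$, so the secant variety is a proper subvariety of
${\mathbb P}^{N-1}$. If $V$ is a surface, the secant variety has dimension
at most four by the first assertion. By Severi's theorem (see
\cite[Chapter IV]{Zak}), these two properties characterize the Veronese
surface. \QED

For local complete intersections, an irreducible jet scheme is reduced
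\cite{Mu}. In general Theorem~\ref{irreducible} gives only generic
reducedness, and our methods do not exclude embedded components.

\begin{Question}\rm
If all the jet schemes of a variety are irreducible, are they all reduced?
\end{Question}

\end{document}
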